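\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ANNs}{\mathbf{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\relu}{\mathfrak{r}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{A short proof of space-time deep neural network approximation bounds for high-dimensional Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Standard approximation methods for partial differential equations (PDEs) become intractable in high dimensions. Hornung, Jentzen, and Salimova proved that rectified deep artificial neural networks (ANNs) approximate solutions of Kolmogorov PDEs with constant diffusion and nonlinear drift, jointly in time and space, with a number of parameters that is polynomial in the dimension and in the reciprocal of the accuracy. We give a short proof of their main theorem in its full generality and with smaller exponents. The proof approximates the solution by a step function in time and realizes each jump, up to an arbitrarily small error, with three neurons. It requires no ANN approximation of products, no interpolation in time, and no calculus for composing and parallelizing layered ANNs.
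\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Grid based methods for a partial differential equation (PDE) in $d$ space variables typically need a number of operations that is exponential in $d$, an instance of the \emph{curse of dimensionality} (cf.\ Bellman~\cite{Bellman}). Simulations with deep artificial neural networks (ANNs) indicate that ANNs can escape this growth (cf., e.g., Han et al.~\cite{HJE}). For Kolmogorov PDEs at a fixed time, polynomial bounds on the size of approximating ANNs were established by Grohs et al.~\cite{GHJW} and, for nonlinear drift coefficients, by Jentzen et al.~\cite{JSW}. Hornung et al.~\cite[Theorem~4.13]{HJS} then showed that one ANN of polynomial size approximates the solution at all times simultaneously.

The purpose of this article is to give a simpler proof of the latter theorem. Our main result, Theorem~\ref{thm:main} in Subsection~\ref{sub:cost} below, contains \cite[Theorem~4.13]{HJS} and has smaller exponents in both the dimension and the accuracy. We first state a special case.

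We write $\|\cdot\|$ for the Euclidean norm and $\relu(z)=\max\{z,0\}$ for the rectifier, which acts on vectors componentwise. The set $\ANNs$ of ANNs consists of all tuples $\Phi=((\mathsf W_k,\mathsf B_k))_{k=1}^L$ with $L,l_0,\dots,l_L\in\N$, $\mathsf W_k\in\R^{l_k\times l_{k-1}}$, and $\mathsf B_k\in\R^{l_k}$. The number of parameters of $\Phi$ and its realization $\cR(\Phi)\colon\R^{l_0}\to\R^{l_L}$ are given by
\begin{equation}
\label{eq:ANN}
\cP(\Phi)=\textstyle\sum_{k=1}^L l_k(l_{k-1}+1),\qquad (\cR(\Phi))(x_0)=\mathsf W_Lx_{L-1}+\mathsf B_L,
\end{equation}
where $x_k=\relu(\mathsf W_kx_{k-1}+\mathsf B_k)$ for $0<k<L$.

\begin{theorem}
\label{thm:intro}
Let $T,\kappa,p\in(0,\infty)$, $\alpha\in\R$, $\beta\in(\alpha,\infty)$. For every $d\in\N$, $\delta\in(0,1]$ let $f_d\colon\R^d\to\R^d$ and $g_d\colon\R^d\to\R$ be functions and let $\mathfrak f_{d,\delta},\mathfrak g_{d,\delta}\in\ANNs$ have realizations $F_{d,\delta}\colon\R^d\to\R^d$ and $G_{d,\delta}\colon\R^d\to\R$. Assume for all $d\in\N$, $\delta\in(0,1]$, $x,y\in\R^d$ that
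\begin{gather}
\label{H:size}
\max\{\cP(\mathfrak f_{d,\delta}),\cP(\mathfrak g_{d,\delta})\}\le\kappa d^\kappa\delta^{-\kappa},\\
\label{H:drift}
\|f_d(x)-f_d(y)\|\le\kappa\|x-y\|,\qquad \|F_{d,\delta}(x)\|\le\kappa(d^\kappa+\|x\|),\\
\label{H:growth}
|g_d(x)|\le\kappa d^\kappa(1+\|x\|^\kappa),\\
\label{H:lip}
|G_{d,\delta}(x)-G_{d,\delta}(y)|\le\kappa d^\kappa(1+\|x\|^\kappa+\|y\|^\kappa)\|x-y\|,\\
\label{H:approx}
\max\{\|f_d(x)-F_{d,\delta}(x)\|,|g_d(x)-G_{d,\delta}(x)|\}\le\delta\kappa d^\kappa(1+\|x\|^\kappa).
\end{gather}
For every $d\in\N$ let $u_d\in C([0,T]\times\R^d,\R)$ be an at most polynomially growing viscosity solution of $\partial_tu_d=\Delta_xu_d+\langle\nabla_xu_d,f_d\rangle$ on $(0,T)\times\R^d$ with $u_d(0,\cdot)=g_d$. Then there exists $c\in\R$ such that for all $d\in\N$, $\varepsilon\in(0,1]$ there is $\mathfrak u\in\ANNs$ with $\cR(\mathfrak u)\in C(\R^{d+1},\R)$, $\cP(\mathfrak u)\le c\,\varepsilon^{-c}d^c$, and
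\begin{equation}
\left[\int_{[0,T]\times[\alpha,\beta]^d}\frac{|u_d(y)-(\cR(\mathfrak u))(y)|^p}{(\beta-\alpha)^d}\,dy\right]^{1/p}\le\varepsilon .
\end{equation}
\end{theorem}

Conditions \eqref{H:size} and \eqref{H:approx} say that the drift and the initial value can themselves be approximated by ANNs of polynomial size. The remaining conditions control growth and regularity. Theorem~\ref{thm:main} also allows degenerate constant diffusion matrices, and it measures the error with respect to arbitrary finite measures on $[0,T]\times\R^d$ that satisfy a moment bound. These measures may have atoms and unbounded support.

In \cite{HJS} the Euler scheme is interpolated linearly in time. Interpolation multiplies a function of $t$ by a function of $x$, which a rectified ANN can do only approximately. The proof in \cite{HJS} therefore imports a space-time construction based on product ANNs from Grohs et al.~\cite[Proposition~3.10]{GHJZ}. It then carries the error of that construction through the initial value function and through further moment estimates. Three observations let us omit this work.
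\begin{enumerate}[(1)]
\item The \emph{piecewise constant} Euler scheme is accurate enough. One Gronwall estimate controls the errors from the discretization, from the perturbed drift, and from freezing time between grid points.
\item A jump of height $z$ at time $\tau$ needs no multiplication. With $r=K\,\relu(\tau-t)$, the number $\relu(z-r)-\relu(-z-r)$ is at most $|z|$ in modulus and converges to $z\,\mathbf 1_{\{t\ge\tau\}}$ as $K\to\infty$, for every $t$ and $z$. The size of the ANN does not depend on $K$, so dominated convergence replaces an error analysis.
\item It suffices to count evaluations of $\relu$ and to arrange them into layers once, at the end. Even a wasteful arrangement improves on the exponents in \cite{HJS}.
\end{enumerate}
Like \cite[Theorem~4.13]{HJS}, our theorem bounds the number of parameters and makes no claim about their magnitude. In particular, we do not estimate $K$.

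The individual ingredients have precedents. Freezing one good realization of a Monte Carlo approximation of the Feynman--Kac formula is the method of \cite{GHJW}, and its combination with the Euler scheme is due to \cite{JSW}. The function in (2) is the classical soft thresholding map. Cutoffs of fixed size in $L^p$ appear in Petersen \& Voigtlaender~\cite[Lemma~A.6]{PV}. Closest to (2), De Ryck \& Mishra~\cite[Corollary~3.6 and Appendix~A.4]{DMhyp} use a two-neuron substitute for multiplication to obtain space-time approximations for conservation laws. The viewpoint in (3) is that of ANNs with skip connections (cf., e.g., G\"uhring et al.~\cite{GKP}) and of the programs of Hertrich \& Sering~\cite{HS}. What we add is the observation that these devices together reduce the theorem of \cite{HJS} to the short argument below. Other space-time results, for different hypotheses, are due to De Ryck \& Mishra~\cite{DMgen}, who use Taylor expansions in time for smooth solutions, and to Ackermann et al.~\cite{AJKP}, who treat semilinear heat equations by interpolation and product ANNs.

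Section~\ref{sec:SDE} contains the error estimate for the Euler scheme. In Section~\ref{sec:PDE} we deduce from it a deterministic approximation of the PDE solution which is a step function in time. In Section~\ref{sec:ANN} we turn this step function into an ANN and prove Theorems~\ref{thm:main} and~\ref{thm:intro}. Apart from textbook facts, the only result we quote is the Feynman--Kac formula.

\section{Euler approximations for stochastic differential equations (SDEs)}
\label{sec:SDE}

The goal of this section is the strong error estimate in Proposition~\ref{prop:euler} below. Its proof uses the a priori bounds in Lemma~\ref{lem:apriori}. A single integer $n$ governs all approximations.

\begin{setting}
\label{set}
Let $T,\kappa,\eta\in(0,\infty)$, $p\in[2,\infty)$, let $f_d$, $g_d$, $F_{d,\delta}$, $G_{d,\delta}$ satisfy \eqref{H:drift}--\eqref{H:approx}, and fix $d,n\in\N$. Let $A_d\in\R^{d\times d}$ be symmetric and positive semidefinite with $\Tr(A_d)\le\kappa d^\kappa$, and put
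\begin{equation}
f=f_d,\quad g=g_d,\quad F=F_{d,1/n},\quad G=G_{d,1/n},\quad N=n^2,\quad h=T/N .
\end{equation}
Let $t_k=kh$ for $k\in\{0,\dots,N\}$, and for $t\in[0,T]$ let $j(t)=\max\{k\colon t_k\le t\}$ and $\fl t=t_{j(t)}$. Let $W$ be a $d$-dimensional standard Brownian motion and let $Z=\sqrt{2A_d}\,W$. For $x\in\R^d$ let $X=X^x$ and $Y=Y^x$ be the pathwise solutions of
\begin{equation}
\label{eq:XY}
X_t=x+\int_0^tf(X_s)\,ds+Z_t,\qquad Y_t=x+\int_0^{\fl t}F(Y_s)\,ds+Z_{\fl t},
\end{equation}
and let $\rho=\rho(x)=d^\kappa+\|x\|$ and $R=\rho+\sup_{t\in[0,T]}\|Z_t\|$.
\end{setting}

Thus $Y$ is the piecewise constant Euler scheme: $Y_0=x$, $Y_t=Y_{\fl t}$, and
\begin{equation}
\label{eq:recursion}
Y_{t_k}=Y_{t_{k-1}}+hF(Y_{t_{k-1}})+(Z_{t_k}-Z_{t_{k-1}}).
\end{equation}
Note that $1\le d^\kappa\le\rho\le R$. For a random vector $\xi$ we write $\|\xi\|_q=(\E[\|\xi\|^q])^{1/q}$. The symbol $\lesssim$ denotes an inequality up to a factor that depends only on $T,\kappa,\eta,p$.

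\subsection{A priori bounds for SDEs and Euler approximations}

\begin{lemma}
\label{lem:apriori}
Assume Setting~\ref{set}. Then for all $t\in[0,T]$, $x\in\R^d$ we have
\begin{enumerate}[(i)]
\item\label{it:path} $\|f(X_t)\|\lesssim R$ and $d^\kappa(1+\|X_t\|^\kappa+\|Y_t\|^\kappa)\lesssim R^{\kappa+1}$, and
\item\label{it:mom} $\|R^{\kappa+1}\|_{2p}\lesssim\rho^{\kappa+1}$ and $\|Z_t-Z_{\fl t}\|_{2p}\lesssim\rho/n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Letting $\delta\to0$ in \eqref{H:approx} shows that $f$ inherits the bound $\|f(y)\|\le\kappa(d^\kappa+\|y\|)$ from \eqref{H:drift}. By \eqref{eq:XY}, each of the bounded functions $\varphi(t)=d^\kappa+\|X_t\|$ and $\varphi(t)=d^\kappa+\|Y_t\|$ therefore satisfies $\varphi(t)\le R+\kappa\int_0^t\varphi(s)\,ds$. Gronwall's inequality gives
\begin{equation}
\label{eq:path}
d^\kappa+\max\{\|X_t\|,\|Y_t\|\}\le e^{\kappa T}R,
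\end{equation}
and item~\eqref{it:path} follows because $1\le d^\kappa\le R$.

Next let $q=2p(\kappa+1)$. The $i$th coordinate $Z_t^{(i)}$ is centered Gaussian with variance $2t(A_d)_{ii}$. The triangle inequality in $L^{q/2}$ hence yields
\begin{equation}
\|Z_t\|_q^2\le\textstyle\sum_{i=1}^d\|Z^{(i)}_t\|_q^2\lesssim t\,\Tr(A_d)\lesssim t\rho^2 .
\end{equation}
Doob's inequality for the submartingale $(\|Z_t\|)_{t\in[0,T]}$ now gives $\|R\|_q\le\rho+2\|Z_T\|_q\lesssim\rho$. Moreover, $Z_t-Z_{\fl t}$ has the law of $Z_{t-\fl t}$, and $t-\fl t\le T/n^2$. This proves item~\eqref{it:mom}.
\end{proof}

\subsection{Strong error estimates for piecewise constant Euler approximations}

\begin{prop}
\label{prop:euler}
Assume Setting~\ref{set}. Then for all $t\in[0,T]$, $x\in\R^d$ we have
\begin{equation}
\|g(X_t)\|_p\lesssim\rho^{\kappa+1}\qquad\text{and}\qquad\|g(X_t)-G(Y_t)\|_p\lesssim\rho^{2\kappa+2}/n .
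\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
The first bound follows from \eqref{H:growth} and Lemma~\ref{lem:apriori}. For the second, \eqref{eq:XY} gives
\begin{equation}
\begin{split}
X_t-Y_t={}&\int_0^{\fl t}[f(X_s)-f(Y_s)]\,ds+\int_0^{\fl t}[f(Y_s)-F(Y_s)]\,ds\\
&+\int_{\fl t}^tf(X_s)\,ds+(Z_t-Z_{\fl t}).
\end{split}
\end{equation}
By \eqref{H:approx} and Lemma~\ref{lem:apriori}, each of the last three terms has $L^{2p}$-norm $\lesssim\rho^{\kappa+1}/n$. The function $e(t)=\|X_t-Y_t\|_{2p}$ is bounded by \eqref{eq:path}. The Lipschitz bound in \eqref{H:drift} and Minkowski's integral inequality show that
\begin{equation}
e(t)\lesssim\int_0^te(s)\,ds+\rho^{\kappa+1}/n,
\end{equation}
so $e(t)\lesssim\rho^{\kappa+1}/n$ by Gronwall's inequality. Finally, \eqref{H:lip}, \eqref{H:approx}, and item~\eqref{it:path} in Lemma~\ref{lem:apriori} yield
\begin{equation}
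\begin{split}
|g(X_t)-G(Y_t)|&\le|g(X_t)-G(X_t)|+|G(X_t)-G(Y_t)|\\
&\lesssim R^{\kappa+1}\big(1/n+\|X_t-Y_t\|\big).
\end{split}
\end{equation}
By the Cauchy--Schwarz inequality, the $L^p$-norm of the right-hand side is at most $\|R^{\kappa+1}\|_{2p}\,(1/n+e(t))\lesssim\rho^{2\kappa+2}/n$.
\end{proof}

\section{Monte Carlo Euler approximations for PDEs}
\label{sec:PDE}

In Proposition~\ref{prop:MC} below we approximate the PDE solution by a deterministic step function in time. The proof combines Proposition~\ref{prop:euler} with the Feynman--Kac formula, which we recall first.

\subsection{The Feynman--Kac formula for viscosity solutions}

The next statement is Beck et al.~\cite[Theorem~1.1]{BHJ} with zero nonlinearity and constant diffusion coefficient $\sqrt{2A_d}$, after reversing time (cf.\ also Hairer et al.~\cite[Subsection~4.4]{HHJ}). That theorem applies because $f$ is Lipschitz continuous and $g=u_d(0,\cdot)$ is continuous and at most polynomially growing.

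\begin{prop}
\label{prop:FK}
Assume Setting~\ref{set} and let $u_d\in C([0,T]\times\R^d,\R)$ be an at most polynomially growing viscosity solution of
\begin{equation}
\label{eq:PDE}
\partial_tu_d=\langle\nabla_xu_d,f_d\rangle+\Tr(A_d\operatorname{Hess}_xu_d)\ \text{ on }(0,T)\times\R^d,\qquad u_d(0,\cdot)=g_d .
\end{equation}
Then $u_d(t,x)=\E[g(X_t^x)]$ for all $t\in[0,T]$, $x\in\R^d$.
\end{prop}

\subsection{Error estimates for step function approximations}

\begin{prop}
\label{prop:MC}
Assume Setting~\ref{set}, let $u_d$ be as in Proposition~\ref{prop:FK}, let $\gamma=2\kappa^2+2\kappa+\eta$, and let $\nu_d$ be a Borel measure on $[0,T]\times\R^d$ with
\begin{equation}
\label{H:measure}
\max\left\{\nu_d([0,T]\times\R^d),\int\|x\|^{2p\max\{2\kappa,3\}}\,\nu_d(dt,dx)\right\}\le(\eta d^\eta)^p .
\end{equation}
Then there exist $w_k^m\in\R^d$, $k,m\in\{1,\dots,N\}$, such that the functions
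\begin{equation}
\label{eq:vk}
y_0^m(x)=x,\qquad y_k^m=y_{k-1}^m+h\,F\circ y_{k-1}^m+w_k^m,\qquad v_k=\frac1N\sum_{m=1}^NG\circ y_k^m
\end{equation}
and $v(t,x)=v_{j(t)}(x)$ satisfy $\|u_d-v\|_{L^p(\nu_d)}\le C_0d^\gamma/n$, where $C_0\in[1,\infty)$ depends only on $T,\kappa,\eta,p$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:MC}]
Let $Z^1,\dots,Z^N$ be independent copies of $Z$, let $X^{m,x}$ and $Y^{m,x}$ be the corresponding solutions of \eqref{eq:XY}, and let $V(t,x)=\frac1N\sum_{m=1}^NG(Y_t^{m,x})$. By \eqref{eq:recursion}, $V$ is the function $v$ for the random choice $w_k^m=Z^m_{t_k}-Z^m_{t_{k-1}}$. In particular, $V$ is jointly measurable in $(t,x,\omega)$.

Fix $(t,x)$. The random variables $\zeta_m=g(X_t^{m,x})-u_d(t,x)$ are independent, and they are centered by Proposition~\ref{prop:FK}. The Marcinkiewicz--Zygmund inequality (see, e.g., Chow \& Teicher~\cite[Section~10.3]{CT}), the triangle inequality in $L^{p/2}$, and Proposition~\ref{prop:euler} give, in this order,
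\begin{equation}
\textstyle\big\|\sum_m\zeta_m\big\|_p\lesssim\big\|(\sum_m\zeta_m^2)^{1/2}\big\|_p\le\big(\sum_m\|\zeta_m\|_p^2\big)^{1/2}\lesssim\sqrt N\rho^{\kappa+1}.
\end{equation}
Since $N=n^2$, a second application of Proposition~\ref{prop:euler} shows that
\begin{equation}
\|u_d(t,x)-V(t,x)\|_p\le\textstyle\frac1N\big\|\sum_m\zeta_m\big\|_p+\|g(X_t^x)-G(Y_t^x)\|_p\lesssim\rho(x)^{2\kappa+2}/n .
\end{equation}
We have $\rho(x)\le d^\kappa(1+\|x\|)$ and $2\kappa+2\le2\max\{2\kappa,3\}$, so \eqref{H:measure} implies $\|\rho^{2\kappa+2}\|_{L^p(\nu_d)}\lesssim d^\gamma$. By Fubini's theorem,
\begin{equation}
\E\big[\|u_d-V\|_{L^p(\nu_d)}^p\big]\lesssim(d^\gamma/n)^p .
\end{equation}
At some sample point the random variable on the left is no larger than its expectation. We take for $w_k^m$ the increments of $Z^m$ at that point.
\end{proof}

\section{Space-time ANN approximations for PDEs}
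\label{sec:ANN}

This section proves the main result, Theorem~\ref{thm:main} in Subsection~\ref{sub:cost} below. It follows from Proposition~\ref{prop:MC} and from Proposition~\ref{prop:step}, which approximates step functions in time by ANNs. All the bookkeeping for ANNs is done in Lemma~\ref{lem:program}.

\subsection{ANNs and programs}

\begin{definition}[Programs]
\label{def:program}
A \emph{program} of length $s\in\{0,1,\dots\}$ on $\R^k$ is a list of functions $z_1,\dots,z_s\colon\R^k\to\R$ in which each $z_i(y)$ is $\relu$ applied to an affine function of $(y,z_1(y),\dots,z_{i-1}(y))$. The program \emph{computes} $\psi\colon\R^k\to\R^l$ if $\psi(y)$ is an affine function of $(y,z_1(y),\dots,z_s(y))$.
\end{definition}

A program computes all affine functions of the functions it computes, and it still computes them after further entries are appended. Every computed function is Lipschitz continuous.

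\begin{lemma}
\label{lem:program}
Let a program of length $s$ on $\R^k$ compute $\psi\colon\R^k\to\R^l$.
\begin{enumerate}[(i)]
\item\label{it:append} If $\Phi\in\ANNs$ has input dimension $l$, then after appending at most $\cP(\Phi)$ entries the program also computes $\cR(\Phi)\circ\psi$.
\item\label{it:layer} If $l=1$, then there exists $\Psi\in\ANNs$ with $\cR(\Psi)=\psi$ and $\cP(\Psi)\le(s+2k+1)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
For item~\eqref{it:append}, put $x_0=\psi(y)$ in \eqref{eq:ANN} and append the coordinates of $x_1,\dots,x_{L-1}$ in this order. There are $l_1+\dots+l_{L-1}\le\cP(\Phi)$ of them.

For item~\eqref{it:layer}, use $s$ hidden layers, the $i$th of which holds
\begin{equation}
\big(\relu(y),\relu(-y),z_1(y),\dots,z_i(y)\big)\in\R^{2k+i}.
\end{equation}
Since $y=\relu(y)-\relu(-y)$ and $\relu$ fixes nonnegative numbers, each hidden layer is $\relu$ applied to an affine function of the preceding layer, and $\psi(y)$ is an affine function of the last one. Each of these $s+1$ affine maps has at most $(s+2k)(s+2k+1)$ parameters.
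\end{proof}

\subsection{ANN approximations for step functions in time}

The size bound in the next result does not depend on the accuracy $\theta$.

\begin{prop}
\label{prop:step}
Let $d,N\in\N$, $p\in[1,\infty)$, $0=t_0<\dots<t_N=T$, and let $\nu$ be a finite Borel measure on $[0,T]\times\R^d$ with $\int\|x\|^p\,\nu(dt,dx)<\infty$. Let $v_0,\dots,v_N\colon\R^d\to\R$, assume that one program of length $s$ on $\R^{d+1}$ computes all the functions $(t,x)\mapsto v_k(x)$, and let $v(t,x)=v_{j(t)}(x)$, where $j(t)=\max\{k\colon t_k\le t\}$. Then for every $\theta\in(0,\infty)$ there exists $\Psi\in\ANNs$ with $\cR(\Psi)\in C(\R^{d+1},\R)$,
\begin{equation}
\cP(\Psi)\le(s+3N+2d+3)^3,\qquad\text{and}\qquad\|v-\cR(\Psi)\|_{L^p(\nu)}\le\theta .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
For $z\in\R$, $r\in[0,\infty)$ let $S(z,r)=\relu(z-r)-\relu(-z-r)$. Then
\begin{equation}
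\label{eq:S}
S(z,0)=z,\qquad S(z,r)=0\ \text{ if }r\ge|z|,\qquad|S(z,r)|\le|z| .
\end{equation}
For $K\in\N$ define
\begin{equation}
\psi_K(t,x)=v_0(x)+\sum_{k=1}^NS\big(v_k(x)-v_{k-1}(x),\,K\,\relu(t_k-t)\big).
\end{equation}
Each summand requires three further entries in the program. By item~\eqref{it:layer} in Lemma~\ref{lem:program}, $\psi_K$ is therefore the realization of an ANN with at most $(s+3N+2d+3)^3$ parameters.

Fix $(t,x)\in[0,T]\times\R^d$. By \eqref{eq:S}, the $k$th summand equals $v_k(x)-v_{k-1}(x)$ if $t_k\le t$, and it vanishes for all large $K$ if $t_k>t$. The sum telescopes, so $\psi_K(t,x)\to v(t,x)$ as $K\to\infty$. Also by \eqref{eq:S}, all $|\psi_K|$ are bounded by $|v_0|+\sum_{k=1}^N|v_k-v_{k-1}|$. This is a Lipschitz continuous function of $x$ and hence lies in $L^p(\nu)$. Dominated convergence gives $\|v-\psi_K\|_{L^p(\nu)}\to0$, and it remains to choose $K$ large.
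\end{proof}

\subsection{Cost estimates for space-time ANN approximations}
\label{sub:cost}

\begin{theorem}
\label{thm:main}
Let $T,\kappa,\eta\in(0,\infty)$, $p\in[2,\infty)$, $\gamma=2\kappa^2+2\kappa+\eta$. Let $f_d$, $g_d$, and the ANNs $\mathfrak f_{d,\delta}$, $\mathfrak g_{d,\delta}$ with realizations $F_{d,\delta}$, $G_{d,\delta}$ be as in Theorem~\ref{thm:intro}, satisfying \eqref{H:size}--\eqref{H:approx}. For every $d\in\N$ let $A_d\in\R^{d\times d}$ be symmetric and positive semidefinite with $\Tr(A_d)\le\kappa d^\kappa$, let $\nu_d$ be a Borel measure on $[0,T]\times\R^d$ satisfying \eqref{H:measure}, and let $u_d\in C([0,T]\times\R^d,\R)$ be an at most polynomially growing viscosity solution of \eqref{eq:PDE}. Then there exist $\mathfrak C\in\R$ and $(\mathfrak u_{d,\varepsilon})_{d\in\N,\varepsilon\in(0,1]}\subseteq\ANNs$ such that for all $d\in\N$, $\varepsilon\in(0,1]$ we have $\cR(\mathfrak u_{d,\varepsilon})\in C(\R^{d+1},\R)$,
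\begin{equation}
\label{eq:cost}
\cP(\mathfrak u_{d,\varepsilon})\le\mathfrak C\,\varepsilon^{-(12+3\kappa)}d^{\,3\kappa+(12+3\kappa)\gamma},
\end{equation}
and
\begin{equation}
\label{eq:error}
\left[\int_{[0,T]\times\R^d}|u_d(y)-(\cR(\mathfrak u_{d,\varepsilon}))(y)|^p\,\nu_d(dy)\right]^{1/p}\le\varepsilon .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $d$ and $\varepsilon$, let $C_0$ be the constant in Proposition~\ref{prop:MC}, and let
\begin{equation}
\label{eq:n}
n=\lceil2C_0d^\gamma/\varepsilon\rceil\le3C_0d^\gamma/\varepsilon,\qquad N=n^2,\qquad P=\kappa d^\kappa n^\kappa .
\end{equation}
Proposition~\ref{prop:MC} provides functions $v_0,\dots,v_N$ of the form \eqref{eq:vk} whose step function $v$ satisfies $\|u_d-v\|_{L^p(\nu_d)}\le\varepsilon/2$.

By \eqref{H:size}, $F$ and $G$ are realizations of ANNs with at most $P$ parameters. The first layer of either ANN alone has at least $d+1$ parameters, so $d+1\le P$. Apart from affine operations, \eqref{eq:vk} consists of $N^2$ evaluations of $F$ and $N(N+1)$ evaluations of $G$. Starting from the empty program on $\R^{d+1}$, apply item~\eqref{it:append} in Lemma~\ref{lem:program} once for each evaluation, in the order of increasing $k$. This gives a program of length $s\le3N^2P$ that computes $v_0,\dots,v_N$.

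Proposition~\ref{prop:step} applies to $\nu_d$ by \eqref{H:measure}. With $\theta=\varepsilon/2$ it yields an ANN $\mathfrak u_{d,\varepsilon}$ that satisfies \eqref{eq:error} and
\begin{equation}
\cP(\mathfrak u_{d,\varepsilon})\le(3N^2P+3N+2d+3)^3\le(9N^2P)^3=(9\kappa)^3d^{3\kappa}n^{12+3\kappa}.
\end{equation}
In view of \eqref{eq:n}, this is \eqref{eq:cost} with $\mathfrak C=(9\kappa)^3(3C_0)^{12+3\kappa}$.
\end{proof}

Theorem~\ref{thm:main} contains \cite[Theorem~4.13]{HJS}, where $f_d$ and $g_d$ are called $f_d^1$ and $f_d^0$. Indeed, the hypotheses of that theorem include \eqref{H:size}, \eqref{H:drift}, \eqref{H:lip}, \eqref{H:approx}, \eqref{H:measure}, and the inequality $|g_d(x)|+\Tr(A_d)\le\kappa d^\kappa(1+\|x\|^\kappa)$. The latter gives \eqref{H:growth} and, at $x=0$, our trace bound. Its conclusion is \eqref{eq:error} together with $\cP(\mathfrak u_{d,\varepsilon})\le\mathfrak C\varepsilon^{-(18+8\kappa)}d^c$, where
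\begin{equation}
\begin{split}
c={}&18+12\kappa+4\max\{\eta,\kappa^2\}+4\eta\\
&+\big[2\kappa(\kappa+4)+2\max\{\eta,\kappa(2\kappa+1)\}+2\eta\big](6+4\kappa).
\end{split}
\end{equation}
This follows from \eqref{eq:cost}, because $12+3\kappa<18+8\kappa$ and
\begin{equation}
c>12\kappa+(12+8\kappa)(3\kappa^2+5\kappa+\eta)>3\kappa+(12+3\kappa)\gamma .
\end{equation}
We finish by deducing the special case stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $A_d$ be the identity matrix, so that $\Tr(A_d)=d\le\cP(\mathfrak g_{d,1})\le\kappa d^\kappa$. Let $\nu_d$ be $(\beta-\alpha)^{-d}$ times the Lebesgue measure on $[0,T]\times[\alpha,\beta]^d$, and let $q=\max\{p,2\}$. The measure $\nu_d$ has mass $T$, and $\|x\|\le\sqrt d\max\{|\alpha|,|\beta|\}$ on its support. Hence \eqref{H:measure} holds with $q$ in place of $p$ for some $\eta$ that does not depend on $d$. H\"older's inequality gives $\|\cdot\|_{L^p(\nu_d)}\le\lambda\|\cdot\|_{L^q(\nu_d)}$ with $\lambda=\max\{1,T\}^{1/p}$. The claim follows from Theorem~\ref{thm:main} with exponent $q$ and accuracy $\varepsilon/\lambda$.
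\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKP}
\textsc{Ackermann, J., Jentzen, A., Kuckuck, B., and Padgett, J.~L.}
Deep neural networks with ReLU, leaky ReLU, and softplus activation provably overcome the curse of dimensionality for space-time solutions of semilinear partial differential equations.
arXiv:2406.10876 (2024).

\bibitem{BHJ}
\textsc{Beck, C., Hutzenthaler, M., and Jentzen, A.}
On nonlinear Feynman--Kac formulas for viscosity solutions of semilinear parabolic partial differential equations.
\emph{Stoch. Dyn. 21} (2021). arXiv:2004.03389.

\bibitem{Bellman}
\textsc{Bellman, R.}
\emph{Dynamic Programming}. Princeton University Press, 1957.

\bibitem{CT}
\textsc{Chow, Y.~S., and Teicher, H.}
\emph{Probability Theory: Independence, Interchangeability, Martingales}, third ed. Springer, 1997.

\bibitem{DMhyp}
\textsc{De Ryck, T., and Mishra, S.}
Error analysis for deep neural network approximations of parametric hyperbolic conservation laws.
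arXiv:2207.07362 (2022).

\bibitem{DMgen}
\textsc{De Ryck, T., and Mishra, S.}
Generic bounds on the approximation error for physics-informed (and) operator learning.
\emph{Adv. Neural Inf. Process. Syst. 35} (2022). arXiv:2205.11393.

\bibitem{GHJW}
\textsc{Grohs, P., Hornung, F., Jentzen, A., and von Wurstemberger, P.}
A proof that artificial neural networks overcome the curse of dimensionality in the numerical approximation of Black--Scholes partial differential equations.
\emph{Mem. Amer. Math. Soc. 284} (2023).

\bibitem{GHJZ}
\textsc{Grohs, P., Hornung, F., Jentzen, A., and Zimmermann, P.}
Space-time error estimates for deep neural network approximations for differential equations.
\emph{Adv. Comput. Math. 49} (2023), Paper No.~4.

\bibitem{GKP}
\textsc{G\"uhring, I., Kutyniok, G., and Petersen, P.}
Error bounds for approximations with deep ReLU neural networks in $W^{s,p}$ norms.
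arXiv:1902.07896 (2019).

\bibitem{HHJ}
\textsc{Hairer, M., Hutzenthaler, M., and Jentzen, A.}
Loss of regularity for Kolmogorov equations.
\emph{Ann. Probab. 43} (2015), 468--527.

\bibitem{HJE}
\textsc{Han, J., Jentzen, A., and E, W.}
Solving high-dimensional partial differential equations using deep learning.
\emph{Proc. Natl. Acad. Sci. USA 115} (2018), 8505--8510.

\bibitem{HS}
\textsc{Hertrich, C., and Sering, L.}
ReLU neural networks of polynomial size for exact maximum flow computation.
\emph{Math. Program.}, doi:10.1007/s10107-024-02096-x. arXiv:2102.06635.

\bibitem{HJS}
\textsc{Hornung, F., Jentzen, A., and Salimova, D.}
Space-time deep neural network approximations for high-dimensional partial differential equations.
arXiv:2006.02199 (2020), revised version.

\bibitem{JSW}
\textsc{Jentzen, A., Salimova, D., and Welti, T.}
A proof that deep artificial neural networks overcome the curse of dimensionality in the numerical approximation of Kolmogorov partial differential equations with constant diffusion and nonlinear drift coefficients.
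\emph{Commun. Math. Sci. 19} (2021), 1167--1205.

\bibitem{PV}
\textsc{Petersen, P., and Voigtlaender, F.}
Optimal approximation of piecewise smooth functions using deep ReLU neural networks.
\emph{Neural Netw. 108} (2018), 296--330. arXiv:1709.05289.

\end{thebibliography}

\end{document}
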